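\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{exm}[thrm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\nO}{\|\Omega\|_\omega}

\begin{document}

\title[Non-compactness for the Hull--Strominger system]
{Non-compactness for the Hull--Strominger system in a fixed Aeppli class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hull--Strominger system with an instanton on the tangent bundle is solved on
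elliptic bundles over complex 2-tori by means of a linear differential equation.
We prove that, with the complex structure, the holomorphic bundles, the coupling
constant and the Aeppli class all fixed, the solutions can have unbounded volume
and fall into infinitely many deformation classes. We also obtain solutions on a
nilmanifold for bundles which violate the Fu--Yau integrability condition and
admit no invariant solution.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $X$ be a compact complex threefold with a holomorphic volume form $\Omega$,
let $V_0,V_1$ be holomorphic vector bundles on $X$, and fix $\alpha>0$. The
Hull--Strominger system \cite{Hull,Str} asks for a Hermitian form $\omega$ on $X$
and Hermitian metrics $h=(h_0,h_1)$ on $V_0,V_1$ such that
\begin{align}
F_{h_0}\wedge\omega^2=0,\qquad F_{h_1}\wedge\omega^2&=0,\label{HYM}\\
d(\nO\,\omega^2)&=0,\label{bal}\\
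dd^c\omega-\alpha\,(\tr F_{h_0}\wedge F_{h_0}-\tr F_{h_1}\wedge F_{h_1})&=0,\label{anom}
\end{align}
where $F_{h_i}$ is the Chern curvature and $dd^c=2i\partial\db$. In heterotic
string theory $V_1$ is the gauge bundle and $V_0$ is a holomorphic structure on
the smooth bundle $T^{1,0}X$. The tangent connection is then an instanton, and by
a result of Ivanov~\cite{I} the solutions satisfy the heterotic equations of motion.

The system extends the equation for Ricci-flat K\"ahler metrics, and a basic
problem is to decide how much of the Calabi--Yau theorem extends with it.
Garcia-Fernandez, Rubio, Shahbazi and Tipler \cite{GRST} replace the K\"ahler
class by an {\it Aeppli class} of pairs $(\omega,h)$, interpret the solutions as
critical points of the {\it dilaton functional}
$$
\cM(\omega)=\frac16\int_X\nO\,\omega^3
$$
on such a class, and ask whether the class determines the solution up to
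automorphisms. The corresponding local theory is developed in \cite{GRT,PW}.
Whatever the answer about uniqueness, a continuity method, a degree theory or a
count of solutions calls for a much weaker property: the solutions in one Aeppli
class should satisfy a priori estimates, and so form a compact set modulo
automorphisms.

The purpose of this paper is to show that this weaker property is false. For every
$\alpha>0$ we find Aeppli classes in which neither the volume nor the oscillation
of the dilaton is bounded on the set of solutions, and $\cM$ has infinitely many
critical values.

Section~\ref{setting} introduces the manifolds. They are principal elliptic bundles
over a complex 2-torus, as considered by Goldstein and Prokushkin~\cite{GP}, and
each of them is a torus or a nilmanifold with Lie algebra
$\mathfrak h_3=(0,0,0,0,0,12+34)$. Invariant solutions with an instanton on the
tangent bundle were obtained for $\mathfrak h_3$ in \cite{FIUV}, and for all its
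invariant balanced structures in \cite{UV}. We take for $V_0$ and $V_1$ sums of
line bundles, and attach to them a traceless symmetric $3\times3$ matrix $K$.

In Section~\ref{linear} the metrics are allowed to vary along the elliptic fibres.
Theorem~\ref{construction} produces exact solutions from periodic solutions of the
equation $\ddot p=-4Kp$. The closest earlier construction that we know is that of
Fei, Huang and Picard \cite{FHP}, who reduce the system with the Chern connection
on generalized Calabi--Gray manifolds to a linear equation on a Riemann surface
together with a positivity condition. Their infinitely many solutions live on
infinitely many manifolds, whereas here all the holomorphic and cohomological data
stay fixed.

Section~\ref{Aeppli} contains the non-compactness results. The general statement is
Theorem~\ref{unbounded}, and Theorem~\ref{Main} realizes it on a nilmanifold with
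$V_0$ smoothly isomorphic to the tangent bundle. On tori we obtain a dichotomy
(Theorem~\ref{tori}): either every solution is a flat K\"ahler metric, or the
Aeppli class of a flat product metric contains non-K\"ahler solutions of
arbitrarily large volume.

The last section concerns existence. The solutions on elliptic bundles given by Fu
and Yau \cite{FY}, and by Garcia-Fernandez \cite{GF} for a tangent instanton, are
invariant along the fibres and require an integrability condition, which forces
$c_2(V_1)<c_2(V_0)$ on the base. Theorem~\ref{beyond} gives solutions for which
$c_2(V_1)-c_2(V_0)$ is as large as we wish. Thus a nilmanifold with homogeneous
bundles may carry solutions although it has no invariant one. For balanced metrics
alone this cannot happen, by the symmetrization argument of \cite{Be,FG}.

Our bundles are polystable but not stable, and the holomorphic structure $V_0$ is
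not the standard one of $T^{1,0}X$. We make no claim about the version of the
system in which the tangent connection is the Chern connection of $\omega$.

\section{Split bundles on elliptic bundles over complex tori}\label{setting}

\noindent
Let $Y$ be a complex 2-torus with a flat K\"ahler form $\omega_Y$ and a holomorphic
volume form $\Omega_Y$. Put $v=\omega_Y^2$ and $C=\int_Yv$. We denote by $P$ the
3-dimensional space of constant real $(1,1)$-forms $\varphi$ such that
$\varphi\wedge\omega_Y=0$. These forms are anti-self-dual, so the formula
$$
\varphi\wedge\varphi'=-\la\varphi,\varphi'\ra\,v
$$
defines a positive definite inner product on $P$.

Fix $\ell>0$ and $\gamma\in P$ with integral periods. Let $Z\to Y$ be a principal
$\R/\Z$-bundle with a connection form $\eta$ such that $d\eta=\gamma$; for
$\gamma=0$ we take the trivial connection. On
$$
X=(\R/\ell\Z)\times Z,
$$
with $x$ the coordinate of the first factor, we declare $dx+i\eta$ and the
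$(1,0)$-forms of $Y$ to be of type $(1,0)$. Since $d(dx+i\eta)=i\gamma$ has type
$(1,1)$, this defines a complex structure, $X\to Y$ is a holomorphic principal
elliptic bundle, and $\Omega=(dx+i\eta)\wedge\Omega_Y$ is closed. We scale
$\Omega_Y$ so that every Hermitian form $\omega$ satisfies
\begin{equation}\label{norm}
\nO^2\,\omega^3=3\,dx\wedge\eta\wedge v.
\end{equation}
If $\gamma=0$ then $X=E\times Y$ with $E=\C/(\ell\Z+i\Z)$. Otherwise $X$ is an
$\mathfrak h_3$-nilmanifold with the abelian complex structure studied in \cite{UV}.

For a function $u=u(x)$ we have $d^cu=u'\eta$. Hence
\begin{equation}\label{ddc}
\begin{aligned}
dd^cu&=u''\,dx\wedge\eta+u'\gamma,\\
dd^c(u\,dx\wedge\eta)&=-u'\,dx\wedge\eta\wedge\gamma+u\,|\gamma|^2v.
\end{aligned}
\end{equation}
To get the second formula from the first, take locally $U$ with $U'=u$ and observe
that $u\,dx\wedge\eta+U\gamma=d(U\eta)$ is a closed $(1,1)$-form.

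Let $L_1,\dots,L_r$ be holomorphic line bundles on $Y$, with Hermitian metrics whose
curvatures are $-i\varphi_j$ for some $\varphi_j\in P$, and choose signs
$\varepsilon_j=\pm1$. Throughout the paper $V_0$ and $V_1$ are the pullbacks to $X$ of
$$
\bigoplus_{\varepsilon_j=1}L_j\qquad\text{and}\qquad\bigoplus_{\varepsilon_j=-1}L_j,
$$
and $\hat h$ is the pair of direct sum metrics. Define a symmetric endomorphism of $P$ by
$$
Gp=\sum_j\varepsilon_j\la\varphi_j,p\ra\,\varphi_j .
$$
Then $\tr F_{\hat h_0}^2-\tr F_{\hat h_1}^2=-\sum\varepsilon_j\varphi_j^2=(\tr G)\,v$.
We fix a real number $a$ with
\begin{equation}\label{a}
a\,|\gamma|^2=\alpha\tr G .
\end{equation}
For $\gamma\ne0$ this determines $a$. For $\gamma=0$ it says that $\tr G=0$, which is
the cohomological condition required by \eqref{anom}, and $a$ is arbitrary. In both
cases the symmetric endomorphism
\begin{equation}\label{K}
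Kp=\alpha\,Gp-a\la\gamma,p\ra\,\gamma
\end{equation}
is traceless. In particular, it has a positive eigenvalue unless it vanishes.

By \eqref{ddc} and \eqref{a}, the forms
$$
\tau_s=a\,dx\wedge\eta+s\,\omega_Y,\qquad s>0,
$$
satisfy \eqref{anom} together with $\hat h$. When $a>0$ they are positive, and
$(\tau_s,\hat h)$ is an invariant solution of the whole system because $\gamma$ and
the $\varphi_j$ belong to $P$.

\subsection{Aeppli classes}
Given a path $h(t)$ of pairs of metrics from $\hat h$ to $h$, consider the real
$(1,1)$-form
\begin{equation}\label{R}
R(h,\hat h)=i\alpha\int_0^1\Big(\tr\big(h_0^{-1}\partial_th_0\,F_{h_0}\big)
-\tr\big(h_1^{-1}\partial_th_1\,F_{h_1}\big)\Big)\,dt .
\end{equation}
Donaldson \cite{D} proved that it does not depend on the path modulo
${\rm Im}\,\partial+{\rm Im}\,\db$.

\begin{dfn}[\cite{GRST}]
The {\it Aeppli class} $\fra_s$ of $(\tau_s,\hat h)$ consists of the pairs
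$(\omega,h)$ such that
$\omega-\tau_s-R(h,\hat h)\in{\rm Im}\,\partial+{\rm Im}\,\db$.
\end{dfn}

All the pairs in an Aeppli class define isomorphic holomorphic string algebroids
\cite{GRST}, so fixing the class also fixes the algebroid.

For real functions $f_1,\dots,f_r$ on $X$, let $h^f$ be obtained from $\hat h$ by
multiplying the metric of $L_j$ by $e^{-2f_j}$. The curvature of $L_j$ becomes
$-i\Phi_j$, where $\Phi_j=\varphi_j+dd^cf_j$. We put
$$
\Theta_f=\sum_j\varepsilon_j\,(df_j\wedge d^cf_j-2f_j\varphi_j).
$$

\begin{lemma}\label{exact}
The pair $(\omega,h^f)$ satisfies \eqref{anom} if and only if
$dd^c(\omega-\tau_s-\alpha\Theta_f)=0$. If $\omega-\tau_s-\alpha\Theta_f$ is
$d$-exact, then $(\omega,h^f)$ satisfies \eqref{anom} and belongs to $\fra_s$.
\end{lemma}

\begin{proof}
The path $h^{tf}$ gives
$$
R(h^f,\hat h)=-\alpha\sum_j\varepsilon_j(2f_j\varphi_j+f_j\,dd^cf_j)
=\alpha\Theta_f-\frac\alpha2\,dd^c\sum_j\varepsilon_jf_j^2 .
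$$
Applying $dd^c$ we get $dd^c\Theta_f=-\sum\varepsilon_j(\Phi_j^2-\varphi_j^2)$, so
$dd^c(\tau_s+\alpha\Theta_f)=-\alpha\sum\varepsilon_j\Phi_j^2$. This is the first
assertion. The second follows because a $d$-exact $(1,1)$-form is $dd^c$-closed and
lies in ${\rm Im}\,\partial+{\rm Im}\,\db$.
\end{proof}

Two solutions in $\fra_s$ will be called {\it deformation equivalent} if one can pass
from one to the other by finitely many smooth paths of solutions, each contained in a
single Aeppli class, and holomorphic automorphisms of $(X,V_0,V_1)$. The bundle metrics
along the paths need not be diagonal. The next lemma is the variational principle of
\cite{GRST} in the form that we need.

\begin{lemma}\label{critical}
Deformation equivalent solutions have the same value of $\cM$.
\end{lemma}

\begin{proof}
A biholomorphism multiplies $\Omega$ by a constant of modulus one, so it preserves
$\cM$. Let $(\omega(t),h(t))$ be a path of solutions in one Aeppli class, and let $\Xi$
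be the closed $(2,2)$-form $\nO\,\omega^2$ at time $t_0$. By \eqref{norm}, the
derivative of $\cM$ at $t_0$ is $\frac14\int_X\partial_t\omega\wedge\Xi$. Since $\Xi$
annihilates ${\rm Im}\,\partial+{\rm Im}\,\db$, the integral
$\int_X(\omega(t)-R(h(t),\hat h))\wedge\Xi$ is independent of $t$. We may therefore
replace $\partial_t\omega$ by the integrand of \eqref{R} at $t_0$, whose product with
$\Xi$ vanishes by \eqref{HYM}.
\end{proof}

The following lemma will be used for the non-existence statements.

\begin{lemma}\label{diagonal}
Let $(\omega,h)$ be any solution of \eqref{HYM}--\eqref{anom}. There is a map
$\psi\colon X\to P$ such that $(\omega,h^f)$, with $f_j=\la\varphi_j,\psi\ra$, is also
a solution. If $\omega$ is invariant under translations along the fibres of $X\to Y$,
then the $f_j$ are constant on the fibres.
\end{lemma}

\begin{proof}
The metric $\nO^{1/2}\omega$ is balanced, hence Gauduchon. We use three facts about
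Gauduchon metrics \cite[Chapter 2]{LT}. A bundle with a metric satisfying
$F\wedge\omega^2=0$ is semistable of degree zero; its holomorphic sections are
parallel; and every line bundle of degree zero has such a metric, unique up to scale.

By semistability the summands $L_j$ of $V_i$ have non-positive degrees. These add up to
zero, so they all vanish. Hence there are unique $f_j$ with
$\Phi_j\wedge\omega^2=0$ and $\int_Xf_j\,\omega^3=0$. The identity from $(V_i,h_i)$ to
$(V_i,h^f_i)$ is holomorphic, hence parallel, so $h$ and $h^f$ have the same Chern
connections and $(\omega,h^f)$ is a solution.

If $\sum\lambda_j\varphi_j=0$, then $dd^c(\sum\lambda_jf_j)\wedge\omega^2=0$, and
$\sum\lambda_jf_j=0$ by the maximum principle. This gives $\psi$. The last assertion
follows from the uniqueness of the $f_j$.
\end{proof}

\section{Reduction to a linear equation}\label{linear}

\noindent
We look for solutions whose coefficients depend only on $x$. The equations are
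non-linear in this variable, but they are solved by a linear equation in a new
variable $y$. A dot stands for $d/dy$.

\begin{thrm}\label{construction}
Let $p\colon\R/T\Z\to P$ be a solution with mean zero of
\begin{equation}\label{osc}
\ddot p=-4Kp,
\end{equation}
put $c=\ell/T$, and suppose that the functions
$$
m=c-\la\gamma,p\ra,\qquad N=ac^2+\la Kp,p\ra
$$
are positive. Then $N+\frac14|\dot p|^2$ is a constant $s^2$, with $s>0$. Identify
$\R/T\Z$ with $\R/\ell\Z$ by means of $dx=m\,dy$, let $\psi$ be the primitive of $p$
with mean zero, and set
\begin{equation}\label{solution}
\omega=\frac Nm\,dy\wedge\eta+s\,\omega_Y+\frac12\,\dot p,\qquad
f_j=\la\varphi_j,\psi\ra .
\end{equation}
Then $(\omega,h^f)$ is a solution of \eqref{HYM}--\eqref{anom} in the class $\fra_s$, and
\begin{equation}\label{values}
\nO=\frac mN,\qquad \cM(\omega)=\frac{C\ell}{4}\Big(\frac{s^2}{c}+ac\Big).
\end{equation}
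\end{thrm}

\begin{proof}
The derivative of $N+\frac14|\dot p|^2$ vanishes by \eqref{osc}. Since $m>0$ and
$\int_0^Tm\,dy=cT=\ell$, the identification of the two circles is a diffeomorphism.
The form $\beta=s\,\omega_Y+\frac12\dot p$ satisfies $\beta\wedge\omega_Y=sv$ and
$\beta^2=Nv$. Hence it is positive on $Y$ for each $y$, and $\omega$ is a Hermitian form.
From $\omega^3=3(N/m)^2\,dx\wedge\eta\wedge v$ and \eqref{norm} we get $\nO=m/N$, so
\begin{equation}\label{Xi}
\nO\,\omega^2=m\,v+2\,dy\wedge\eta\wedge\beta .
\end{equation}

We have $2\,\gamma\wedge\beta=-\la\gamma,\dot p\ra v=\dot m\,v$. Therefore
$$
d(\nO\,\omega^2)=\dot m\,dy\wedge v-2\,dy\wedge\gamma\wedge\beta=0,
$$
which is \eqref{bal}.

Next, $d^cf_j=u_j\eta$ with $u_j=\la\varphi_j,p\ra/m$, so
$\Phi_j=\varphi_j+u_j\gamma+\dot u_j\,dy\wedge\eta$. By \eqref{Xi},
$$
\Phi_j\wedge\nO\,\omega^2
=\big(m\dot u_j+\dot mu_j-\la\varphi_j,\dot p\ra\big)\,dy\wedge\eta\wedge v=0,
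$$
which is \eqref{HYM}.

For the remaining equation, notice that
$\Theta_f=m^{-1}\la Gp,p\ra\,dy\wedge\eta-2\,G\psi$. Thus
$$
\omega-\tau_s-\alpha\Theta_f
=\Big(\frac{N-\alpha\la Gp,p\ra}{m}-am\Big)\,dy\wedge\eta+\frac12\,\dot p+2\alpha\,G\psi .
$$
By \eqref{K} we have
$N-\alpha\la Gp,p\ra=a(c^2-\la\gamma,p\ra^2)=am\,(c+\la\gamma,p\ra)$, so the coefficient
of $dy\wedge\eta$ is $2a\la\gamma,p\ra$. Moreover $\frac12\dot p=-2K\psi$, since the two
sides have the same derivative and mean zero. Hence
$\frac12\dot p+2\alpha G\psi=2a\la\gamma,\psi\ra\gamma$, and
$$
\omega-\tau_s-\alpha\Theta_f=d\big(2a\la\gamma,\psi\ra\,\eta\big).
$$
Lemma~\ref{exact} shows that \eqref{anom} holds and that the solution lies in $\fra_s$.

Finally, $\cM(\omega)=\frac C2\int_0^TN\,dy$. Integration by parts and \eqref{osc} give
$\int_0^T\frac14|\dot p|^2dy=\int_0^T\la Kp,p\ra\,dy$, and the sum of the two integrands
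is $s^2-ac^2$. So the mean of $N$ is $\frac12(s^2+ac^2)$, and \eqref{values} follows.
\end{proof}

\begin{rmrk}
For $a>0$, the choice $p=0$ gives back $(\tau_s,\hat h)$. If all the curvature forms
are multiples of $\gamma$, as happens for the solutions on $\mathfrak h_3$ in
\cite{UV}, then $K=0$ and $p=0$ is the only possibility.
\end{rmrk}

\section{Solutions in a fixed Aeppli class}\label{Aeppli}

\noindent
In Theorem~\ref{construction} the number of oscillations of $p$ can be increased while
its amplitude is adjusted to keep $s$ fixed. This is the source of the non-compactness.

\begin{thrm}\label{unbounded}
Let $W\subset P$ be a subspace of dimension $q\ge1$, orthogonal to $\gamma$, on which $K$
acts as a scalar $\nu>0$. Fix $s>0$, put $c_k=\ell\sqrt\nu/(\pi k)$, and let $k$ be any
positive integer such that $|a|\,c_k^2<s^2$.
\begin{enumerate}
\item[{\rm (i)}] If $a>0$, then $\fra_s$ contains a family of solutions parametrized by a
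sphere $S^{2q-1}$, and one of them satisfies $\max\nO/\min\nO=s^2/(ac_k^2)$.
\item[{\rm (ii)}] If $q\ge2$, then for any sign of $a$ the class $\fra_s$ contains a
solution with $\nO$ constant.
\end{enumerate}
All these solutions have $\cM=\frac14C\ell\,(s^2/c_k+ac_k)$. Solutions with different $k$
are not deformation equivalent, and their volumes tend to infinity with $k$.
\end{thrm}

\begin{proof}
Take $T=\pi k/\sqrt\nu$, so that $c=c_k$, and
$$
p=p_1\cos(2\sqrt\nu\,y)+p_2\sin(2\sqrt\nu\,y),\qquad
\nu\,(|p_1|^2+|p_2|^2)=s^2-ac_k^2,
$$
with $p_1,p_2\in W$. Then $p$ solves \eqref{osc} and has mean zero. Also
$$
m=c_k,\qquad N=ac_k^2+\nu|p|^2,\qquad N+\tfrac14|\dot p|^2=s^2 .
$$
So Theorem~\ref{construction} gives a solution in $\fra_s$ whenever $N>0$.

If $a>0$ this holds for all $(p_1,p_2)$ in the sphere, and different points give
different forms $\omega$. For $p_2=0$ the range of $N$ is $[ac_k^2,s^2]$. This proves (i).
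For (ii), take $p_1$ and $p_2$ orthogonal and of equal length. Then $N$ is the constant
$\frac12(s^2+ac_k^2)>0$.

The function $s^2/c+ac$ is strictly decreasing on the interval where $c>0$ and
$|a|c^2<s^2$, and it tends to infinity as $c\to0$. By \eqref{values} and
Lemma~\ref{critical}, different values of $k$ give inequivalent solutions. Finally,
\eqref{norm} and the Cauchy--Schwarz inequality give
$\cM(\omega)^2\le\frac12C\ell\,{\rm Vol}(X,\omega)$, so the volumes tend to infinity.
\end{proof}

We now check that the hypotheses can be met with $V_0$ a holomorphic structure on the
tangent bundle.

\begin{exm}\label{example}
Let $Y=\R^4/\Z^4$ with its standard coframe $e^1,\dots,e^4$, with $e^1+ie^2$ and
$e^3+ie^4$ of type $(1,0)$, and with $\omega_Y=e^{12}+e^{34}$. The forms
$$
\gamma_1=e^{12}-e^{34},\qquad\gamma_2=e^{13}+e^{24},\qquad\gamma_3=e^{14}-e^{23}
$$
have integral periods and are an orthonormal basis of $P$. Put
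$\gamma=\gamma_1+\gamma_2+\gamma_3$. Given integers $n_0,n_1\ge1$, choose line bundles
$L_1,L_2,L_4$ with
$$
\varphi_1=2\pi n_0(\gamma_1-\gamma_2),\qquad\varphi_2=2\pi n_0(\gamma_2-\gamma_3),
\qquad\varphi_4=2\pi n_1\gamma,
$$
and let $L_3=(L_1\otimes L_2)^{-1}$ and $L_5=L_4^{-1}$. The bundles
$$
V_0=L_1\oplus L_2\oplus L_3,\qquad V_1=L_4\oplus L_5
$$
have trivial determinant, and on $Y$ their second Chern numbers are $6n_0^2$ and $6n_1^2$.
The endomorphism $G$ is $12\pi^2n_0^2$ on the plane $W=\gamma^\perp$ and
$-24\pi^2n_1^2$ on $\R\gamma$. Therefore
\begin{equation}\label{numbers}
a=8\pi^2\alpha\,(n_0^2-n_1^2),\qquad K|_W=12\pi^2\alpha\,n_0^2\,{\rm Id}.
\end{equation}
\end{exm}

\begin{lemma}\label{tangent}
In Example~{\rm\ref{example}}, $V_0$ is isomorphic to $T^{1,0}X$ as a smooth bundle.
\end{lemma}

\begin{proof}
The bundle $T^{1,0}X$ is smoothly trivial, so it is enough to trivialize $V_0$ over the
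5-manifold $Z$. The first non-zero homotopy group of ${\rm SU}(3)$ is $\pi_3=\Z$, and
$\pi_4({\rm SU}(3))=0$. Hence the only obstruction is $c_2(V_0)\in H^4(Z,\Z)$, which is
pulled back from $Y$. But $H^4(Y,\Z)$ is generated by $[e^{1234}]=[\gamma]\cup[e^{34}]$,
and the integral class $[\gamma]$ pulls back to zero on $Z$.
\end{proof}

For any solution, an isometry $(V_0,h_0)\cong(T^{1,0}X,\omega)$ thus turns the Chern
connection of $h_0$ into a Hermitian connection on the tangent bundle which is an instanton.
Combining Theorem~\ref{unbounded}, \eqref{numbers} and Lemma~\ref{tangent}, we arrive at
our main result.

\begin{thrm}\label{Main}
Let $(X,V_0,V_1)$ be as in Example~{\rm\ref{example}}, so that $X$ is a $6$-dimensional
nilmanifold and $V_0$ is a holomorphic structure on its tangent bundle. For every
$\alpha>0$ and every $s>0$, the solutions of the Hull--Strominger system in the Aeppli class
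$\fra_s$ fall into infinitely many deformation classes, and their volumes are unbounded. In
particular, they do not form a compact set modulo automorphisms.

If $n_0>n_1$, then $\fra_s$ contains an invariant solution, and also solutions for which the
oscillation of $\log\nO$ is arbitrarily large.
\end{thrm}

The same phenomenon occurs on K\"ahler manifolds if, as in \cite{GRST}, we do not require
$V_0$ to be the tangent bundle. For $\gamma=0$ we can say exactly when.

\begin{thrm}\label{tori}
Let $X=E\times Y$, $\tr G=0$ and $a,s>0$.
\begin{enumerate}
\item[{\rm (i)}] If $G=0$, then the metric of every solution is K\"ahler and flat.
\item[{\rm (ii)}] If $G\ne0$, then the Aeppli class of the flat solution $(\tau_s,\hat h)$
contains infinitely many deformation classes of non-K\"ahler solutions, of unbounded volume.
For $\ell=1$ it contains smooth families of solutions of arbitrarily large dimension.
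\end{enumerate}
\end{thrm}

\begin{proof}
If $G=0$, the functions given by Lemma~\ref{diagonal} have $\Theta_f=0$, so $dd^c\omega=0$
by Lemma~\ref{exact}. On a compact manifold, a metric satisfying $dd^c\omega=0$ and
\eqref{bal} is K\"ahler and Ricci-flat \cite{IP}. On a torus it is therefore flat.

If $G\ne0$, then $K=\alpha G$ has a unit eigenvector $e$ with eigenvalue $\nu>0$, and
Theorem~\ref{unbounded}~(i) applies to $W=\R e$. The solutions are not K\"ahler, because
$d\omega=-2\nu\,dy\wedge p\neq 0$.

For the last assertion, let $\ell=1$ and $c=c_k$. Let $u$ be a real function on $E$ such that
\begin{equation}\label{eigen}
\Delta u=-4\pi^2k^2u,\qquad 8\nu^2\int_Eu^2\,dx\wedge\eta=s^2-ac^2,\qquad
N:=s^2-4\nu^2u^2>0 .
\end{equation}
Notice that $4\pi^2k^2=4\nu/c^2$. Put
$$
\beta=s\,\omega_Y-2\nu u\,e,\qquad\omega=c^{-2}N\,dx\wedge\eta+\beta,\qquad
f_j=\la\varphi_j,e\ra\,u .
$$
Then $\nO\,\omega^2=c\,v+2c^{-1}dx\wedge\eta\wedge\beta$ is closed, and its product with
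$\Phi_j$ is
$$
\la\varphi_j,e\ra\,(c\,\Delta u+4\nu c^{-1}u)\,dx\wedge\eta\wedge v=0 .
$$
Furthermore,
$\omega-\tau_s-\alpha\Theta_f=(c^{-2}N-a-\nu|\nabla u|^2)\,dx\wedge\eta$ is a 2-form on $E$
with integral zero, by \eqref{eigen}. It is exact, so $(\omega,h^f)$ is a solution in
$\fra_s$ by Lemma~\ref{exact}.

The functions satisfying \eqref{eigen} form an open subset of a sphere in an eigenspace of
$\Delta$. For $ac^2<s^2$ this subset contains $(2\nu)^{-1}\sqrt{s^2-ac^2}\,\sin 2\pi kx$, so
it is not empty. For $k=5^j$ the dimension of the eigenspace is the number of
representations of $5^{2j}$ as a sum of two squares, namely $4(2j+1)$. Since $\omega$
determines $u$, the proof is complete.
\end{proof}

The bundles of Example~\ref{example} with $n_0=n_1$, pulled back to $E\times Y$, fall under
case (ii).

\section{Solutions beyond the integrability condition}\label{existence}

\noindent
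In this section $\gamma\ne0$. Equation \eqref{a} is the integrability condition of
\cite{FY,GF} in our setting, $a\ell$ being the area of the fibres, and it can be satisfied
with $a>0$ only if $\tr G>0$. The next result shows what remains of this restriction for
arbitrary solutions.

\begin{prop}\label{necessary}
The system \eqref{HYM}--\eqref{anom} has a solution whose metric is invariant along the
fibres of $X\to Y$ if and only if $\tr G>0$. If it has any solution at all, then $G$ has a
positive eigenvalue.
\end{prop}

\begin{proof}
If $\tr G>0$, then $(\tau_s,\hat h)$ is an invariant solution. Conversely, given any solution,
take $\psi$ and $f_j$ as in Lemma~\ref{diagonal}. By Lemma~\ref{exact} the form
$\omega-\tau_s-\alpha\Theta_f$ is $dd^c$-closed, and by \eqref{ddc} the form $v$ is
$dd^c$-exact. So their product has integral zero. Let $g_1,g_2,g_3$ be the eigenvalues of
$G$, and let $\psi_i$ be the components of $\psi$ in an orthonormal basis of eigenvectors.
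We obtain
\begin{equation}\label{identity}
0<\int_X\omega\wedge v=a\,\ell\,C+\alpha\sum_{i=1}^3g_i\int_Xd\psi_i\wedge d^c\psi_i\wedge v .
\end{equation}
The sum equals $\sum\varepsilon_j\int_Xdf_j\wedge d^cf_j\wedge v$, which vanishes if the
$f_j$ are constant on the fibres. In that case $a>0$, that is, $\tr G>0$. In general the
integrals in the sum are non-negative. If all $g_i\le0$, then also $a\le0$, and
\eqref{identity} is impossible.
\end{proof}

The last term of \eqref{identity} can compensate for any negative value of $a$.

\begin{thrm}\label{beyond}
Let $(X,V_0,V_1)$ be as in Example~{\rm\ref{example}} with $n_1\ge n_0$, so that
$c_2(V_1)-c_2(V_0)=6(n_1^2-n_0^2)\ge0$ on $Y$. For every $\alpha>0$, the Hull--Strominger
system has solutions with constant dilaton in each class $\fra_s$. It has no solution whose
metric is invariant along the fibres, and in particular none whose metric is left-invariant.
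\end{thrm}

\begin{proof}
Existence follows from Theorem~\ref{unbounded}~(ii) and \eqref{numbers}. Since
$\tr G=24\pi^2(n_0^2-n_1^2)\le0$, the second assertion follows from
Proposition~\ref{necessary}. Left-invariant metrics are covered because translations along
the fibres are induced by the centre of the nilpotent group.
\end{proof}

We do not know whether the existence of a positive eigenvalue of $G$ is always sufficient.

\subsection{Solutions in a fixed balanced class}
Instead of the Aeppli class one may prescribe the {\it balanced class}, that is, the class
of $\nO\,\omega^2$ in the Bott--Chern cohomology group $H^{2,2}_{BC}(X,\R)$.

\begin{prop}
The balanced class of the solution \eqref{solution} is $2(s/c)[dx\wedge\eta\wedge\omega_Y]$.
Suppose that $a>0$ and $K\neq0$, and let $e$ be a unit eigenvector of $K$ with eigenvalue
$\nu>0$. Then, for every $t>\sqrt a$ with $(t^2-a)\la\gamma,e\ra^2<\nu$, the class
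$2t[dx\wedge\eta\wedge\omega_Y]$ contains infinitely many solutions with non-constant
dilaton, no two of which are related by an automorphism.
\end{prop}

\begin{proof}
Let $p^\perp$ be the component of $p$ orthogonal to $\gamma$. From \eqref{Xi} and \eqref{ddc},
$$
\nO\,\omega^2=\frac{dd^c(m\,dx\wedge\eta)}{|\gamma|^2}+dx\wedge\eta\wedge\zeta,\qquad
\zeta=\frac{dp^\perp}{dx}+\frac{2s}{m}\,\omega_Y .
$$
The mean of $\zeta$ with respect to $x$ is $\zeta_0=2(s/c)\,\omega_Y$. Choose a periodic
$U(x)$ with values in $\gamma^\perp\oplus\R\omega_Y$ such that $U''=\zeta-\zeta_0$. Since
$U'\wedge\gamma=0$, we have $dx\wedge\eta\wedge(\zeta-\zeta_0)=dd^cU$. This proves the first
assertion.

For the second, put $\rho=\sqrt{(t^2-a)/\nu}$. For each $k\ge1$ take $T=\pi k/\sqrt\nu$ and
$p=c_k\,\rho\cos(2\sqrt\nu\,y)\,e$. Then $m\ge c_k(1-\rho\,|\la\gamma,e\ra|)>0$ and
$N\ge ac_k^2>0$, so Theorem~\ref{construction} applies, with $s=tc_k$. The quotient $m/N$ is
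not constant, since $m$ is affine and $N$ is quadratic in $\cos(2\sqrt\nu\,y)$. The values
$\cM=\frac14C\ell\,c_k(t^2+a)$ are pairwise distinct, and $\cM$ is invariant under
automorphisms.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F. A. Belgun, On the metric structure of non-K\"ahler complex surfaces,
{\it Math. Ann.} {\bf 317} (2000), 1--40.

\bibitem{D} S. K. Donaldson, Anti self-dual Yang--Mills connections over complex algebraic
surfaces and stable vector bundles, {\it Proc. London Math. Soc.} {\bf 50} (1985), 1--26.

\bibitem{FHP} T. Fei, Z. Huang, S. Picard, A construction of infinitely many solutions to the
Strominger system, {\it J. Differential Geom.} {\bf 117} (2021), 23--39.

\bibitem{FIUV} M. Fern\'andez, S. Ivanov, L. Ugarte, R. Villacampa, Non-Kaehler heterotic string
compactifications with non-zero fluxes and constant dilaton, {\it Comm. Math. Phys.}
{\bf 288} (2009), 677--697.

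\bibitem{FG} A. Fino, G. Grantcharov, Properties of manifolds with skew-symmetric torsion and
special holonomy, {\it Adv. Math.} {\bf 189} (2004), 439--450.

\bibitem{FY} J.-X. Fu, S.-T. Yau, The theory of superstring with flux on non-K\"ahler manifolds
and the complex Monge--Amp\`ere equation, {\it J. Differential Geom.} {\bf 78} (2008), 369--428.

\bibitem{GF} M. Garcia-Fernandez, T-dual solutions of the Hull--Strominger system on
non-K\"ahler threefolds, {\it J. Reine Angew. Math.} {\bf 766} (2020), 137--150.

\bibitem{GRST} M. Garcia-Fernandez, R. Rubio, C. Shahbazi, C. Tipler, Canonical metrics on
holomorphic Courant algebroids, {\it Proc. London Math. Soc.} {\bf 125} (2022), 700--758.

\bibitem{GRT} M. Garcia-Fernandez, R. Rubio, C. Tipler, Gauge theory for string algebroids,
{\it J. Differential Geom.} {\bf 128} (2024), 77--152.

\bibitem{GP} E. Goldstein, S. Prokushkin, Geometric model for complex non-K\"ahler manifolds with
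SU(3) structure, {\it Comm. Math. Phys.} {\bf 251} (2004), 65--78.

\bibitem{Hull} C. M. Hull, Compactifications of the heterotic superstring,
{\it Phys. Lett. B} {\bf 178} (1986), 357--364.

\bibitem{I} S. Ivanov, Heterotic supersymmetry, anomaly cancellation and equations of motion,
{\it Phys. Lett. B} {\bf 685} (2010), 190--196.

\bibitem{IP} S. Ivanov, G. Papadopoulos, Vanishing theorems and string backgrounds,
{\it Classical Quantum Gravity} {\bf 18} (2001), 1089--1110.

\bibitem{LT} M. L\"ubke, A. Teleman, {\it The Kobayashi--Hitchin correspondence},
World Scientific, 1995.

\bibitem{PW} S. Picard, P.-L. Wu, Balanced and Aeppli parameters for the heterotic moduli,
arXiv preprint, 2024.

\bibitem{Str} A. Strominger, Superstrings with torsion, {\it Nuclear Phys. B} {\bf 274} (1986),
253--284.

\bibitem{UV} L. Ugarte, R. Villacampa, Balanced Hermitian geometry on 6-dimensional nilmanifolds,
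{\it Forum Math.} {\bf 27} (2015), 1025--1070.

\end{thebibliography}

\end{document}
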